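# Isolated points of the Markov spectrum just above 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crisp and Moran conjectured in 1993 that $\sqrt{9+4/z^2}$ is an isolated point of the Markov spectrum for every Markov number $z$. We prove this for almost all Markov numbers, with a power saving in the number of exceptions. A form whose Markov value slightly exceeds $3$ determines a rational number with approximation constant at least $\frac13$, and hence a homology class of the modular torus. If isolation fails, then either this class lies in a small exceptional set, or its stable norm nearly equals that of the class of $z$ without a symmetry to account for it. A rigidity property of the stable norm shows that this is rare.

*MSC (2020).* 11J06, 11H50, 30F60
*Key words and phrases.* Markov spectrum, isolated point, Markov number, modular torus, stable norm

## 1 Introduction

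For a real indefinite binary quadratic form $f$ with discriminant $D$, the *Markov value*
$$\mu(f)=\frac{\sqrt D}{\inf_{(a,b)\in\mathbb Z^2\setminus\{0\}}|f(a,b)|}$$
is twice the supremum of the heights reached by the corresponding geodesic in the cusp of the modular surface. The finite Markov values form the *Markov spectrum* $\mathcal M$. It contains the Lagrange spectrum $\mathcal L$, which in turn contains the finite values of all rational forms [CF].

Below $3$, both spectra consist of the numbers $\sqrt{9-4/z^2}$. Here $z$ is a *Markov number*, that is, an entry of a positive integer solution of $x^2+y^2+z^2=3xyz$. These values belong to the simple closed geodesics in the modular torus [Co], and they are isolated. Above $3$, both spectra have positive Hausdorff dimension in every interval $(3,3+\varepsilon)$ [Mo].

Crisp and Moran [CM] classified the closed geodesics in the modular torus with one self-intersection. They found that for every Markov number $z$, the number
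$$\mu_z=\sqrt{9+\frac4{z^2}}$$
is the Markov value of such a geodesic, so $\mu_z\in\mathcal L\subset\mathcal M$. The first two values are $\sqrt{13}$ and $\sqrt{10}$.

**Conjecture (Crisp–Moran).** *For every Markov number $z$, the point $\mu_z$ is isolated in $\mathcal M$.*

Schmidt and Sheingorn divided the low non-simple geodesics that attain their height into seven types. They proved the conjecture for approximation by closed geodesics of the first three types [SS]. The difficulty is global: a geodesic far from the one found by Crisp and Moran might happen to have the same height. We know of no earlier proof of the conjecture for a positive proportion of the Markov numbers.

This article proves the conjecture for a set of Markov numbers of density one. We do not prove it for every Markov number.

The arithmetic half of the proof compares a geodesic with its translate by $3$, a device familiar from [LS, SS]. It uses the classification of the worst approximable rationals, due to Flahive [Gb], in the form given by Springborn [Sp]. It also uses a bound of Erazo, Gutiérrez-Romo, Moreira and Romaña [EGMR] on the number of continued fraction words near $3$. The geometric half concerns the norm of McShane and Rivin, and builds on their observation that its corners are exponentially small [MR].

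## 2 Overview

### 2.1 Isolation of the Crisp–Moran values

**Theorem 2.1 (Isolation).** *There is a constant $\kappa>0$ such that $\mu_z$ is isolated in $\mathcal M$, and hence in $\mathcal L$, for all but $O((\log X)^{2-\kappa})$ Markov numbers $z\le X$. The total number of Markov numbers $z\le X$ has order $(\log X)^2$.*

Since $\mu_z-3\sim 2/(3z^2)$, this has the following consequence.

**Corollary 2.2.** *For small $\varepsilon>0$, each spectrum has $\gg\log^2(1/\varepsilon)$ isolated points in $[3+\varepsilon,\sqrt{13}]$.*

The proof of Theorem 2.1 is completed in Section 4.5. Implied constants are absolute, except that they may depend on $\kappa$.

### 2.2 Labeling the Markov numbers

There is a unique even function $t$ on the primitive vectors of $\mathbb Z^2$ with
$$t(1,0)=t(0,1)=t(1,-1)=3,\qquad t(u+u')+t(u-u')=t(u)\,t(u') \tag{1}$$
for every basis $u,u'$. The two numbers $t(u\pm u')$ are the roots $\tau$ of
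$$\tau^2-t(u)t(u')\,\tau+t(u)^2+t(u')^2=0. \tag{2}$$
The values of $q(u)=t(u)/3$ are exactly the Markov numbers. Geometrically, $t(u)$ is the trace of the simple closed geodesic in the homology class $u$ [Co].

By [MR], there is a norm on $\mathbb R^2$ such that
$$t(u)=2\cosh\|u\|\qquad\text{for all primitive }u.$$
Let $G$ be the group of all $A\in GL_2(\mathbb Z)$ with $t\circ A=t$. It preserves the norm, so it is finite.

**Theorem 2.3 (Separation of norms).** *Let $\kappa>0$ be sufficiently small. For large $R$, put*
$$h=\lfloor R^{2\kappa}\rfloor,\qquad K=R^{1/20}. \tag{3}$$
*After removing $O(R^{2-\kappa})$ of the vectors $v\in\mathbb Z^2$ with $\|v\|\le R$, the remaining ones have the following properties.*

(i) *Any interval of length $e^{-h}$ contains $\|v\|$ for only $O(h^2)$ of them.*

(ii) *If $w\in\mathbb Z^2$, $\|w\|\le R$ and $\bigl|\|w\|-\|v\|\bigr|\le e^{-K}$, then $w\in Gv$.*

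For a proof, see Section 4.4.

### 2.3 Markov fractions and companions

The *approximation constant* of a rational number $\zeta$ is
$$C(\zeta)=\inf_{a/b\ne\zeta}b^2\,|\zeta-a/b|.$$
Put
$$\Phi(x)=\tfrac32-\sqrt{\tfrac94-x},\qquad \delta_n=\Phi(n^{-2}),\qquad\text{so that}\quad \delta_n(3-\delta_n)=n^{-2}.$$
We need the following results from [Sp, §§2.1, 2.3, 2.5, 3.3].

**Theorem 2.4 (Springborn).** *The primitive vectors $u$ in the closed first quadrant, ordered by slope, label an increasing family of rationals $y_u\in[0,1]$, the Markov fractions, with these properties.*

(i) *The denominator of $y_u$ is $q(u)$. If $u,u'$ is a basis, then*
$$|y_u-y_{u'}|=\frac{q(u-u')}{q(u)q(u')}.$$

(ii) *Every rational $\zeta\in[0,1]$ with $C(\zeta)\ge\frac13$ has the form*
$$\zeta=y_u\pm\frac{c_{k-1}}{q(u)c_k},\qquad c_k=\frac{\sinh k\|u\|}{\sinh\|u\|},\qquad k\ge1.$$
*Its denominator is $q(u)c_k$. For $k\ge2$, these numbers are called the companions of $y_u$.*

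(iii) *The closed interval $I_u$ with center $y_u$ and radius $\delta_{q(u)}$ contains the companions of $y_u$. No other Markov fraction, and no companion of another one, lies in $I_u$.*

In the situation of (ii), we call $w=ku$ the *label* of $\zeta$. The label determines the denominator $s$ by
$$3s=2\coth\|u\|\,\sinh\|w\|.$$
In particular,
$$0\le\log(3s)-\|w\|\ll e^{-2\|u\|}. \tag{4}$$

## 3 The arithmetic point of view

### 3.1 The simplest fraction of a form

Call a form *normalized* if
$$f(a,b)=(a-\xi b)(a-\xi'b),\qquad 3<H:=\xi-\xi'<3.01,$$
and $|f|\ge1$ on $\mathbb Z^2\setminus\{0\}$. Then the roots are irrational and $\mu(f)=H$.

The geodesic from $\xi'$ to $\xi$ and its translate by $3$ overlap above the interval
$$J=[\eta,\xi],\qquad \eta=\xi'+3.$$
Let $p/s$ be a fraction with least denominator in $J$, and put
$$d_1=\xi-\frac ps,\qquad d_2=\frac ps-\eta,\qquad\text{so that}\quad d_1+d_2=H-3.$$

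**Lemma 3.1 (The simplest fraction).** *For a normalized form:*

(i) *$H\ge\sqrt{9+4/s^2}$, and equality implies $d_1=d_2$.*

(ii) *$1/H\le s^2d_i\le1$ for $i=1,2$.*

(iii) *$C(p/s)\ge\frac13$.*

*Proof.* The normalized form $f(-a-3b,b)$ has interval $-J$. So we may interchange left and right.

(i) Evaluating $f$ at $(p,s)$ and $(p-3s,s)$ gives
$$s^2d_i(H-d_i)\ge1\qquad(i=1,2).$$
The function $d(H-d)$ increases for $d<H/2$, and $\min d_i\le(H-3)/2$. This proves (i) and the lower bound in (ii). It also gives $s\ge9$.

(ii) Let $p'/s'=p/s+1/(ss')$ be the right Farey parent of $p/s$. Since $s'<s$, it lies outside $J$. Hence $d'=p'/s'-\xi$ lies in $(0,\frac19)$. From
$$1\le|f(p',s')|=s'^2d'(H+d')$$
we get $d'\ge1/(4s'^2)$. Therefore
$$d_1\le\frac1{ss'}-\frac1{4s'^2}\le\frac1{s^2}.$$
The bound for $d_2$ follows by symmetry.

(iii) Suppose that $a/b\ne p/s$ and $b^2|p/s-a/b|<\frac13$. Then $n=|pb-as|$ satisfies $3\le3nb\le s-1$. In particular $b<s$, so we may assume $a/b<\eta$. Put $d=p/s-a/b=n/(bs)$. Then $d_2<d<\frac13$.

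Using (ii), we obtain
$$1\le|f(a,b)|=b^2(d+d_1)(3-d+d_2)\le1-\frac1s+\frac{3b^2}{s^2},$$
$$1\le|f(a-3b,b)|=b^2(d-d_2)(3+d+d_1)\le1-\frac1s+\frac{n^2}{s^2}+\frac1{3s^2}.$$
The first line gives $3b^2\ge s>3nb$, so $b>n$. The second gives $n^2\ge s>3nb$, so $n>3b$. This is a contradiction. ∎

If $H=\mu_z$, part (i) shows that $s\ge z$. Call a Markov number $z\ge9$ *regular* if $s=z$ for every normalized form with $H=\mu_z$.

**Lemma 3.2 (Criterion for isolation).** *If $z$ is regular, then $\mu_z$ is isolated in $\mathcal M$.*

*Proof.* We use the classical isolation theorem [Ca, Ch. II, Thm. I]. It says that if a rational indefinite form has minimum absolute value $1$ and takes both values $\pm1$, then every sufficiently close form, other than its scalar multiples, has infimum less than $1$.

Suppose that $\mu(f_j)\to\mu_z$ and $\mu(f_j)\ne\mu_z$. By scaling and passing to equivalent forms, we may assume that $\inf|f_j|=1$, that $f_j(1,0)\to1$, and that the middle coefficients are bounded. A subsequence then converges to a normalized form $f$ with $H=\mu_z$.

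By regularity and Lemma 3.1(i), we have $s=z$ and $d_1=d_2$. Thus
$$f(a,b)=\Bigl(a-\bigl(\tfrac pz-\tfrac32\bigr)b\Bigr)^2-\Bigl(\tfrac94+\tfrac1{z^2}\Bigr)b^2.$$
This form is rational, with $f(1,0)=1$ and $f(p,z)=-1$. So the forms in the subsequence are eventually multiples of $f$. This contradicts $\mu(f_j)\ne\mu_z$. ∎

### 3.2 The view from the simplest fraction

Choose $\zeta=p^*/s\in(0,1)$ with $pp^*\equiv1\pmod s$. The map
$$g(x)=\zeta+\frac1{s^2(x-p/s)}$$
belongs to $PGL_2(\mathbb Z)$. It sends a reduced fraction $a/b\ne p/s$ to a fraction with denominator $n=|pb-as|$, and
$$n^2\,|g(a/b)-\zeta|=\frac{nb}s=b^2\,|a/b-p/s|.$$
Hence $C(\zeta)=C(p/s)\ge\frac13$. We call the label $w$ of $\zeta$ the *label of the form*.

Consider the two pairs
$$(\alpha_1,\alpha_1')=(g(\xi),g(\xi')),\qquad(\alpha_2,\alpha_2')=(g(\eta),g(\xi+3)).$$
Each is the pair of roots of a form equivalent to $f$. The point $\zeta$ lies between $\alpha_i$ and $\alpha_i'$, and
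$$\alpha_1=\zeta+\frac1{s^2d_1},\qquad\alpha_2=\zeta-\frac1{s^2d_2},\qquad|\alpha_i'-\zeta|\le s^{-2}. \tag{5}$$
By Lemma 3.1(ii), $1\le|\alpha_i-\zeta|\le4$.

**Lemma 3.3 (Few possible ratios).** *For every large integer $N$ there is a set $S_N$ of $O(N^9)$ real numbers with the following property. If a normalized form has $H\le3+6^{-6N}$, then $\log(s^2(H-3))$ is within $e^{-N}$ of $S_N$.*

*Proof.* Let $\Sigma(H,n)$ be the set of words of length $n$ that occur in doubly infinite sequences of partial quotients with Markov value at most $H$. By [EGMR], for all large $n$,
$$\Sigma(3+6^{-3n},n)=\Sigma(3,n),\qquad|\Sigma(3,n)|=O(n^3).$$

Suppose that $\alpha$ and $\alpha'<\alpha-1$ are the roots of a form with Markov value $H$. Write $\alpha=[a_0;a_1,a_2,\dots]$. Two steps of this continued fraction expansion turn $(\alpha,\alpha')$ into a pair $(\beta,\beta')$ with $\beta>1$ and $-1/\beta'>a_1$. This pair is reduced. Consequently $a_1\le3$ and $a_2\cdots a_{n+1}\in\Sigma(H,n)$. The same argument applies to $-\alpha'$.

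Take $n=2N$. It follows that $\alpha_1,\alpha_1',\alpha_2\in[-5,5]$ all lie in a fixed union of $O(N^3)$ intervals of length at most $2^{-2N}$. By (5),
$$s^2(H-3)=\frac1{\alpha_1-\alpha_1'}+\frac1{\alpha_1'-\alpha_2}+O(s^{-2}).$$
Both denominators lie in $[\frac12,5]$, and $s^{-2}\ll H-3$. So the choice of three intervals determines the logarithm to within $O(2^{-2N})$. ∎

For most labels, much more is true. Let $R$ be large and $K=R^{1/20}$. Call a nonzero $w\in\mathbb Z^2$ *special* if it makes an angle at most $1/(K\|u\|^2)$ with some $u\in\mathbb Z^2$ satisfying $0<\|u\|\le R^{1/3}$.

A sector of radius $R$ and angle $\vartheta$ contains $O(\vartheta R^2+R)$ lattice points. Summing over $u$ gives
$$\#\{w\text{ special}:\|w\|\le R\}\ll\frac{R^2\log R}K. \tag{6}$$

**Lemma 3.4 (The typical ratio).** *If the label $w$ of a normalized form is not special and $\|w\|\ge\sqrt R$, then*
$$s^2(H-3)=\tfrac23+O(e^{-2K}).$$

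### 3.3 Proof of Lemma 3.4 (The typical ratio)

Let $u,u'$ be a basis in the first quadrant whose cone contains $w$ in its interior. Put $n=q(u)$ and $n'=q(u')$. By Theorem 2.4(iii), $\zeta$ lies between $I_u$ and $I_{u'}$.

The number $t(u-u')$ is the smaller root of (2); see Section 4.1. So Theorem 2.4(i) gives $|y_u-y_{u'}|=\Phi(n^{-2}+n'^{-2})$. Since $\Phi(0)=0$ and $\Phi''$ is bounded on $[0,2]$, we have $|\zeta-y_u|=\delta_n+\epsilon$ with
$$0\le\epsilon\le\Phi(n^{-2}+n'^{-2})-\Phi(n^{-2})-\Phi(n'^{-2})\ll(nn')^{-2}.$$

Choose $i$ so that $\alpha_i$ and $y_u$ are on the same side of $\zeta$. Then $y_u$ lies between $\zeta$ and $\alpha_i$. The form with roots $\alpha_i,\alpha_i'$ has leading coefficient $\pm H/|\alpha_i-\alpha_i'|$. Its value at the numerator and denominator of $y_u$ has absolute value at least $1$, which means
$$\frac1{|\alpha_i-y_u|}+\frac1{|\alpha_i'-y_u|}\le Hn^2.$$
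Together with (5), this gives
$$s^2d_i\le Hn^2-\frac1{\delta_n+\epsilon+s^{-2}}\le(H-3)n^2+\Bigl(3n^2-\frac1{\delta_n}\Bigr)+\frac{\epsilon+s^{-2}}{\delta_n^2}.$$
The middle term equals $n^2\delta_n=\frac13+O(n^{-2})$. Also $H-3\le2/s^2$. Therefore
$$s^2d_i\le\frac13+O\Bigl(\frac1{n^2}+\frac{n^2}{n'^2}+\frac{n^4}{s^2}\Bigr). \tag{7}$$

Now let $u_j$ be the vectors of the continued fraction convergents of the slope of $w$, starting with the coordinate vectors. They lie alternately on the two sides of $w$. The angle between $u_j$ and $w$ is $O(1/(\|u_j\|\|u_{j+1}\|))$.

Since $w$ is not special, a vector $u_j$ with $\|u_j\|\le R^{1/3}$ is not the last one, and it satisfies $\|u_{j+1}\|\ll K\|u_j\|$. Let $l$ be the first index with $\|u_l\|\ge K$. Then $\|u_{l+3}\|\ll K^5=R^{1/4}$.

Apply (7) to $(u,u')=(u_j,u_{j+1})$ for $j=l+1$ and $j=l+2$. In both cases
$$t(u_{j+1})\ge t(u_j+u_{j-1})\ge\tfrac12\,t(u_j)\,t(u_{j-1}),$$
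so $n\gg e^K$ and $n'/n\gg e^K$. By (4), $n^4/s^2\le\exp(O(R^{1/4})-2\sqrt R)$.

The two choices of $j$ give the two values of $i$. Hence $s^2d_i\le\frac13+O(e^{-2K})$ for $i=1,2$. The matching lower bound is $s^2d_i\ge1/H=\frac13-O(s^{-2})$. ∎

## 4 The geometric point of view

### 4.1 Farey cones

The six shortest lattice vectors, those with $t=3$, divide the plane into six *root cones*. A cone generated by a basis $u,u'$ has *mediant* $m=u+u'$. Its two *children* are generated by $u,m$ and by $m,u'$. The *Farey cones* are the root cones and their descendants. Equivalently, they are the cones generated by a basis that have no shortest vector in their interior.

By induction from (1), in every Farey cone $t(m)$ is the larger root of (2). Hence $t(m)\ge\frac12t(u)t(u')$, and
$$\max(\|u\|,\|u'\|)+\log\tfrac32\le\|m\|\le2\max(\|u\|,\|u'\|). \tag{8}$$
In particular, $m$ is the shortest lattice vector in the interior of the cone. The angle of the cone is $O(1/\|m\|)$.

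For $N\ge2$, a Farey cone has *level $N$* if $\|u\|,\|u'\|\le N<\|m\|$. The cones of level $N$ tile the plane. There are $O(N^2)$ of them, and each has angle $O(1/N)$.

For a Farey cone $F$, let $\ell_F$ be the linear form that agrees with the norm on both generators. Put
$$\Delta_F=\|u\|+\|u'\|-\|m\|.$$
We measure linear forms in the dual norm $|\cdot|$.

**Lemma 4.1 (Almost linear pieces).** *For every irrational ray $x$, the forms $\ell_F$ of the Farey cones containing $x$ converge to a form $\nabla_x$. This form satisfies $\nabla_x\le\|\cdot\|$, with equality on $x$. Let $F$ have generators $u,u'$ and mediant $m$.*

(i) *$\Delta_F\asymp e^{-2\|m\|}$.*

(ii) *For irrational rays $x\subset F$ and vectors $y\in F$,*
$$|\nabla_x-\ell_F|\ll\|m\|e^{-2\|m\|},\qquad\bigl|\|y\|-\ell_F(y)\bigr|\ll\|y\|\,\|m\|e^{-2\|m\|}.$$

(iii) *If irrational rays $x,x'$ lie in different children of $F$, and $r=\min(\|u\|,\|u'\|)$, then*
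$$\nabla_x-\nabla_{x'}=\pm\Delta_F\bigl(\det(m,\cdot)+O(\|m\|e^{-2r})\bigr).$$

(iv) *For any linear form $\ell$, the irrational rays with $|\nabla_x-\ell|\le e^{-N}$ lie in a sector of angle $O(1/N)$.*

*Proof.* (i) Put $P=\sinh\|u\|\sinh\|u'\|\ge\frac54$. Solving (2) gives
$$\cosh(\|u\|+\|u'\|)-\cosh\|m\|=P-\sqrt{P^2-1}\asymp e^{-\|u\|-\|u'\|}.$$
Since $\|m\|=\|u\|+\|u'\|+O(1)$, the mean value theorem gives (i).

(ii) Passing from $F$ to the child generated by $u,m$ changes $\ell_F$ by $\pm\Delta_F\det(u,\cdot)$. By (i) and (8), the changes along any chain of descendants add up to $O(\|m\|e^{-2\|m\|})$. This proves convergence and the first estimate.

Every primitive vector in $F$ is a generator of $F$ or of a descendant. So the second estimate holds for primitive vectors, and then for all $y\in F$ by homogeneity and continuity. Outside $F$ we have $\ell_F\le\|\cdot\|$ by the triangle inequality. Passing to the limit gives the stated properties of $\nabla_x$.

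(iii) The forms of the two children differ by $\pm\Delta_F\det(m,\cdot)$. Their mediants have norms between $\|m\|+r-O(1)$ and $2\|m\|$. Now apply (ii) to the children.

(iv) Suppose $x,x'$ are two such rays and $N$ is large. By convexity,
$$0\le\|y\|-\nabla_x(y)\ll e^{-N}\|y\|$$
throughout the cone that they span. Any Farey cone inside it therefore has $\Delta_F\ll e^{-N}\|m\|$, so $\|m\|\ge N/3$ by (i). Thus no cone of level $N/7$ fits between $x$ and $x'$. ∎

### 4.2 Rigidity under rational maps

A rational matrix has *height at most $B$* if it equals $A_0/d$, where $d\geq 1$ and the entries of $A_0$ are integers of absolute value at most $B$. For $A\in GL_2(\mathbb Q)$, let $E(A,N)$ be the set of irrational rays $x$ with
$$|\nabla_x-\nabla_{Ax}\circ A|\le e^{-N}.$$
These are the directions in which the norms $\|\cdot\|$ and $\|A\cdot\|$ nearly agree to first order.

**Lemma 4.2 (Rigidity).** *There is an absolute constant $c$ with the following property. If $A\in GL_2(\mathbb Q)\setminus G$ has height at most $B$, where $B\ge2$, then $E(A,N)$ has angular measure $O(B^cN^{-1/6})$.*

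### 4.3 Proof of Lemma 4.2 (Rigidity)

The matrices $A^{\pm1}$ have height $B^{O(1)}$, and they distort lengths and angles by factors $B^{O(1)}$. We may assume that $N$ is large and that all such factors below are at most $N^{1/10}$. Otherwise the claim is trivial, provided $c$ is large enough.

**Case 1: $A\in GL_2(\mathbb Z)$.** We show that $E(A,N)$ is empty. Suppose it contains $x$. Let $F$ be the cone of level $\sqrt N$ containing $x$, and let $F_1$ be its child containing $x$. Their mediants $m,m_1$ have norms in $[\sqrt N,4\sqrt N]$, and they generate a child $F_2$ of $F_1$.

Every lattice vector in the interior of $AF$ has norm $\gg N^{2/5}$. So $AF$, $AF_1$ and $AF_2$ are Farey cones. For $y\in\{m,m_1\}$, Lemma 4.1(ii) gives
$$\bigl|\|Ay\|-\|y\|\bigr|\ll\|y\|^2e^{-2\|y\|}+\|Ay\|^2e^{-2\|Ay\|}+\|y\|e^{-N}.$$
The right side is bounded, so $\|Ay\|=\|y\|+O(1)$. Hence the right side is in fact $O(\|y\|^2e^{-2\|y\|})$. The integers $t(Ay)$ and $t(y)$ therefore differ by less than $1$, and they are equal.

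It follows that $t(A(m+m_1))=t(m+m_1)$, since both are the larger root of the same equation (2). The recursion (1) now gives $t\circ A=t$, contrary to $A\notin G$.

**Case 2: $A$ is not integral.** Put $r=(\log N)^2$. Remove from $E(A,N)$ every ray $x$ for which $x$ or $Ax$ makes an angle at most $N^{-1/4}$ with a nonzero lattice vector of norm at most $r$. The removed set has measure at most $B^{O(1)}r^2N^{-1/4}$, which is within the claimed bound. Call the remaining set $E'$. Say that a Farey cone *splits* if both of its children meet $E'$.

*Claim. If $F$ splits and its mediant satisfies $\sqrt N\le\|m\|\le N/4$, then $Am\in\mathbb Z^2$.*

Choose $x,x'\in E'$ in different children of $F$. The cone $AF$ has angle $O(N^{-2/5})$, so it contains no shortest vector. Hence $Ax$ and $Ax'$ lie in different children of some Farey cone $F'$.

The mediant $m'$ of $F'$ lies in the interior of $AF$. Clearing denominators in $A^{-1}m'$ gives a lattice vector in the interior of $F$. So $\|m'\|\gg N^{2/5}$, and $F'$ also has angle $O(N^{-2/5})$. By the definition of $E'$, all generators of $F$ and $F'$ have norm greater than $r$.

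We have
$$\nabla_x-\nabla_{x'}=(\nabla_{Ax}-\nabla_{Ax'})\circ A+O(e^{-N}).$$
By Lemma 4.1(i) and (iii), the left side has size $\gg e^{-N/2}$. So Lemma 4.1(ii), applied to $F'$, shows that $\|m'\|\ll N$. Applying (iii) to both cones gives
$$\det(m,\cdot)+O(e^{-r})=\pm\frac{\Delta_{F'}}{\Delta_F}\bigl(\det(m',A\,\cdot)+O(e^{-r})\bigr). \tag{9}$$

Let $d\le B$ be a denominator of $A$. The forms $\det(m,\cdot)$ and $d\det(m',A\,\cdot)$ are nonzero and have integer coefficients of size $N^{O(1)}$. By (9), their determinant is an integer of size at most $N^{O(1)}e^{-r}<1$. So they are proportional, which means that $Am=\rho m'$. Here $\rho>0$, and $d\rho\in\mathbb Z$ because $m'$ is primitive.

Equation (9) also gives $\log(\Delta_{F'}/\Delta_F)=O(\log N)$. By Lemma 4.1(i), $\|m'\|=\|m\|+O(\log N)$. On the other hand,
$$\|m\|=\nabla_x(m)+o(1)=\rho\,\nabla_{Ax}(m')+o(1)=\rho\,(\|m'\|+o(1))+o(1).$$
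Thus $\rho=1+O(N^{-1/2}\log N)$. Since $d\le N^{1/10}$, we get $\rho=1$. This proves the claim.

The mediants of a cone and of one of its children form a basis, and $A$ is not integral. So if $F$ splits and $\sqrt N\le\|m\|\le N/8$, then neither child splits.

It remains to turn this into a bound on measure. In each root cone, use the two generators as coordinate vectors. Define the *size* of a vector as the sum of its coordinates; this is comparable to its norm. A Farey cone with generators of sizes $a\le b$ cuts out a fraction $1/(ab)$ of the segment joining the root generators. Call this fraction its *length*; it is comparable to its angle. Put
$$W(F)=\frac{b^{1/3}}{ab},\qquad\lambda(F)=\frac b{a+b}.$$

A child $F_i$ has at most $\lambda(F)$ times the length of $F$, and its larger generator has size $b/\lambda(F)$. Hence $W(F_i)\le W(F)$. Moreover,
$$\lambda(F_i)^2\le\Bigl(\frac{a+b}{2a+b}\Bigr)^2\le\lambda(F),$$
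because $(1+y)^3\le(1+2y)^2$ for $0\le y\le1$. So if we select one child of each of $F_1$ and $F_2$, the selected cones have total weight at most
$$\sum_{i=1}^2\operatorname{length}(F_i)\;b^{1/3}\Bigl(\frac{\lambda(F_i)^2}{\lambda(F)}\Bigr)^{1/3}\le W(F).$$

Start with the cones of level $\sqrt N$ that meet $E'$. Their total weight is $O(N^{1/6})$. As long as one of the cones has $\|m\|\le N/8$, replace it as follows. If it does not split, take its one child that meets $E'$. If it splits, take its two grandchildren that meet $E'$. The total weight never increases.

The process ends with a cover of $E'$ by cones with $b\gg N$. Their total length is $O(N^{1/6-1/3})$, as required.

**Case 3: $A$ is integral and $|\det A|\ge2$.** Then $A^{-1}$ is not integral, and $A$ maps $E(A,N)$ into $E(A^{-1},N/2)$. Apply Case 2. ∎

### 4.4 Proof of Theorem 2.3 (Separation of norms)

**Resonant cones.** Call a cone $F$ of level $h$ *resonant* if
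$$|\ell_F(b)|\le e^{-h/2}\quad\text{for some }b\in\mathbb Z^2\text{ with }0<\|b\|\le R^4.$$
Then $\ell_F$ is within $O(e^{-h/2})$ of a form of dual norm $1$ that vanishes on $b$. Two distinct forms of this kind are $\gg R^{-8}$ apart.

Inside one cone of level $10\log R$, the forms $\ell_F$ vary by $O(R^{-19})$. So all resonant cones inside it lead to the same form. By Lemma 4.1(iv), they lie in a sector of angle $O(1/h)$.

There are $O(\log^2R)$ cones of level $10\log R$. Hence the resonant cones contain $O(R^2h^{-1}\log^2R)$ lattice vectors of norm at most $R$. We remove these vectors.

**Property (i).** Let $v\ne v'$ have norm at most $R$ and lie in the same nonresonant cone $F$. By Lemma 4.1(ii),
$$\bigl|\|v\|-\|v'\|\bigr|\ge|\ell_F(v-v')|-O(Rhe^{-2h})>e^{-h}.$$
There are $O(h^2)$ cones of level $h$, so (i) follows.

**From coincidences to matrices.** Call a pair $(v,w)$ of lattice vectors of norm at most $R$ a *coincidence* if $\bigl|\|v\|-\|w\|\bigr|\le e^{-K}$ and $w\notin Gv$. Fix cones $F,F'$ of level $h$, with $F$ nonresonant. Every coincidence in $F\times F'$ satisfies
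$$|\ell_F(v)-\ell_{F'}(w)|\le e^{-h}.$$
Let $U\subset\mathbb Q^4$ be the span of these coincidences.

The projection $(v,w)\mapsto w$ is injective on $U$. Otherwise we could find at most three linearly independent coincidences $(v_j,w_j)$ whose second components are dependent. Cramer's rule would give a nontrivial relation $\sum n_jw_j=0$ with integers $n_j=O(R^2)$. The vector $b=\sum n_jv_j$ would be nonzero, with $\|b\|\ll R^3$ and $|\ell_F(b)|\ll R^2e^{-h}$. Then $F$ would be resonant.

If at most $R^2/h^5$ different vectors $v$ occur in these coincidences, remove them. Over all pairs $F,F'$, this removes $O(R^2/h)$ vectors.

Otherwise the vectors $v$ span $\mathbb Q^2$. So $U$ is the graph of a matrix $A\in GL_2(\mathbb Q)$, and $A\notin G$. The lattice $U\cap\mathbb Z^4$ has rank two. It has more than $R^2/h^5$ points in a disk of radius $O(R)$, and these points span $U$. Its covolume is therefore $O(h^5)$.

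Consequently all $2\times2$ minors of a lattice basis $(v_1,w_1),(v_2,w_2)$ are $O(h^5)$. The entries of $A=(w_1\,w_2)(v_1\,v_2)^{-1}$ are, up to sign, such minors divided by $\det(v_1,v_2)$. So $A$ has height $O(h^5)$.

**Property (ii).** We are left with $O(h^4)$ matrices $A$. For each, we count the coincidences $(v,Av)$.

The cones of level $K$ and their preimages under $A$ cut the plane into $O(K^2)$ sectors. Suppose a sector contains two linearly independent vectors $v,v'$ that give coincidences. Let $x$ be any irrational ray in this sector. By Lemma 4.1(ii), the form $\nabla_x-\nabla_{Ax}\circ A$ is $O(e^{-K})$ at both $v$ and $v'$. Since $|\det(v,v')|\ge1$, its dual norm is $O(Re^{-K})$. Hence $x\in E(A,K/2)$.

By Lemma 4.2, the sectors of this kind have total angle $O(h^{5c}K^{-1/6})$. Each of the other sectors contributes $O(R)$ vectors. So the number of vectors still to be removed is
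$$\ll h^4\bigl(h^{5c}K^{-1/6}R^2+K^2R\bigr).$$
For sufficiently small $\kappa$, this is $O(R^{2-\kappa})$. ∎

### 4.5 Proof of Theorem 2.1 (Isolation)

Put $R=\log(6X)$, and define $h$ and $K$ by (3).

The number of primitive vectors with $q(v)\le X$ has order $R^2$. Among those not removed in Theorem 2.3, each value of $q$ is taken at most $|G|$ times. So the number of Markov numbers up to $X$ has order $R^2$. (For Markov triples, the precise asymptotic count is due to Zagier [Za].)

For each Markov number $z\le X$, choose $v$ with $q(v)=z$. Then
$$\|v\|=\log(3z)+O(z^{-2}).$$
Discard $z$ if $v$ is removed in Theorem 2.3 or if $\|v\|\le2\sqrt R$. This discards $O(R^{2-\kappa})$ numbers. By Lemma 3.2, it suffices to show that only $O(R^{2-\kappa})$ of the remaining numbers are irregular.

Let $z$ be one of these irregular numbers. Choose a normalized form with $H=\mu_z$ and $s>z$, and let $w$ be its label. We have
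$$s^2(H-3)=\frac{2s^2}{3z^2}\bigl(1+O(z^{-2})\bigr). \tag{10}$$
The left side is at most $2$ by Lemma 3.1(ii), so $s\le2z$. By (4), $\sqrt R\le\|w\|\le R$.

Suppose that $w$ is not special. Then Lemma 3.4 and (10) give $\log(s/z)=O(e^{-2K})$. The primitive vector in the direction of $w$ has norm greater than $R^{1/3}$. So (4) yields
$$\bigl|\|w\|-\|v\|\bigr|\le e^{-K}.$$
By Theorem 2.3(ii), $w\in Gv$. Then $w$ is primitive and $s=q(w)=z$, a contradiction.

Hence $w$ is special. By (6), there are only $O(R^2K^{-1}\log R)$ possible values of $s$. Since $z\gg e^{2\sqrt R}$, Lemma 3.3 applies with $N=h$. For each $s$, this lemma and (10) confine $\|v\|$ to $O(h^9)$ intervals of length $e^{-h}$. By Theorem 2.3(i), each interval accounts for $O(h^2)$ vectors.

The number of remaining irregular $z$ is therefore
$$\ll h^{11}\,\frac{R^2\log R}K\le R^{2+22\kappa-1/20}\log R.$$
For sufficiently small $\kappa$, this is $O(R^{2-\kappa})$. ∎

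## 5 Coda: The remaining Markov numbers

Our argument bounds the number of irregular Markov numbers, but it does not identify them or show that there are none. By Lemma 3.2, an affirmative answer to the following question would prove the Crisp–Moran conjecture for all $z\ge9$.

**Question 5.1.** Is every Markov number $z\ge9$ regular?
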